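\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}
\title{The attainable completeness of causal models of quantum theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diel has argued informally that quantum theory (QT) is incomplete, because the measurement problem blocks the construction of a formal causal model from ordinary quantum operations. This paper proves a quantitative form of that claim, with matching upper and lower bounds. For $n$ spins, let $\gamma$ be the error that a causal law makes in the one-particle states. Let $V$ be the largest variance of an intensive one-body observable in the state that the law produces. Uniformly for $\gamma\le\gamma_0<2/3$, the best mean value of $V$ that a law can guarantee for all inputs is of order $(1+\gamma n)^{-1/2}$. At $\gamma=2/3$, the error caused by measuring every spin, it falls to $1/n$. The lower bound covers all quantum instruments, including nonlocal and adaptive ones. It also determines, up to a logarithm, how many random bits such a law must be able to return.
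\end{abstract}

\section{Introduction}

Schr\"odinger evolution describes individual particles very well, but it does not give definite values to macroscopic quantities. Maudlin \cite{Maudlin} states the conflict as a trilemma: a complete wave function, linear dynamics and definite outcomes cannot all be retained.

Diel \cite{Diel} uses this conflict as his main argument that QT is incomplete. He calls a theory complete if it has a formal causal model, that is, a list of state transition laws which may call a function RANDOM. For QT, he requires the model to produce measurement outcomes with ordinary quantum functions and without an observer. His argument contains no impossibility proof. It also leaves open whether a slight modification of the dynamics could remove the difficulty altogether, as collapse theories are designed to do.

This paper determines how much such a modification can achieve. It proceeds in three steps:
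\begin{enumerate}
\item What is to be optimized?
\\
Sections 3 and 4 define the laws under consideration, their deviation $\gamma$ from Schr\"odinger evolution, and the indefiniteness $V$ of a state.
\item What is the optimum?
\\
Section 5 proves that it is of order $(1+\gamma n)^{-1/2}$ below the threshold $\gamma=2/3$. Thus, at any fixed deviation below the threshold, every law sometimes leaves an additive observable with variance at least of order $n^{3/2}$. Ordinary thermodynamic fluctuations have variance of order $n$.
\item What follows for QT and its proposed completions?
\\
Section 6 treats completeness, computability, determinism and extensibility. Section 7 applies the results to three kinds of proposals.
\end{enumerate}

\section{Earlier mathematical results}

The insolubility theorems (see \cite{BS} and \cite{BG}) show that unitary dynamics cannot produce definite outcomes, even for very imperfect measurements. They assume that the dynamics is exactly unitary, so they do not restrict collapse theories such as GRW \cite{GRW} and CSL \cite{CSL}.

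Shimizu and Miyadera \cite{SM} characterize macroscopic superpositions by the variances of additive observables. They show that states with variance of order $n^2$ are unstable under local measurements. Fr\"owis and D\"ur \cite{FD} develop this variance into a measure of effective size. The literature on the fragility of such states is reviewed in \cite{Review}.

The reduction of correlations by a few random measurements is known as pinning or correlation rounding (see \cite{Montanari}, \cite{BRS}, \cite{RT}, and \cite{BH} for quantum states). The upper bound in section 5.1 is an application of this known method. Jain, Koehler and Risteski \cite{JKR} proved that the rate $k^{-1/2}$ is optimal for the mean absolute covariance of classical spins after $k$ of them have been revealed. That result gives no lower bound on $V$, since covariances of different signs can cancel in an additive observable. It also concerns just one type of operation.

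The contribution of the present paper is the lower bound for arbitrary quantum operations, together with its exact threshold. The proof borrows the layered structure of sparse superposition codes \cite{JB}. Other standard tools are credited where they occur.

\section{The formal causal model of a spin system}

\subsubsection{The system state}
is a state $\rho$ of $n$ spins of magnitude $1/2$. A unit vector $\psi$ is identified with its projector. The Pauli operators are $\sigma_\mu$, where $\mu=(i,\alpha)$ names a spin and an axis. The Bloch vector of spin $i$ is $m_i(\rho)$. Schr\"odinger evolution over the time interval of interest is an arbitrary unitary $U$.

\subsubsection{The laws}
may use unitaries, auxiliary systems in fixed initial states, projections with Born probabilities, and IF statements that refer to earlier results. This is the reading of Diel's requirement adopted here. Any such program is a quantum instrument. It is described by completely positive maps $\Phi_y$ and a measure $\nu$ such that $\Phi=\int\Phi_y\,d\nu(y)$ preserves the trace. Its total effect is
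\[
\text{IF (TRUE) THEN }\{\ y=\text{RANDOM}(\mathcal Y,\,p(\cdot|\rho));\quad \rho=\rho_y;\ \}
\]
with $p(y|\rho)=\tr\Phi_y(\rho)$ and $\rho_y=\Phi_y(\rho)/p(y|\rho)$. Every instrument is called an \emph{ordinary law}. No locality or symmetry is assumed. Put $B=\ln|\mathcal Y|$, which may be infinite.

\subsubsection{Example}
If $\Phi_y(\rho)=K_y\rho K_y^\dagger$, wave functions remain wave functions. Lattice versions of GRW and CSL have this form, with $y$ the history of the collapses or of the noise.

\section{Properties of a formal causal model}

\subsection{Accurate}

A law has \emph{deviation at most $\gamma$} if, for every input $\rho$,
\begin{equation}\label{dev}
\frac1n\sum_{i=1}^n\bigl|m_i(\Phi(\rho))-m_i(U\rho U^\dagger)\bigr|\le\gamma .
\end{equation}
Note: This is a weak requirement. It tests only one-particle states, averaged over the spins and over the values of RANDOM.

\subsection{Definite}

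For $a=(a_1,\dots,a_n)$ with $a_i\in\mathbb R^3$, let $A_a=\sum_\mu a_\mu\sigma_\mu$. The \emph{indefiniteness} of a state is
\[
V(\rho)=\max_{|a_1|,\dots,|a_n|\le1}\Var_\rho(A_a/n).
\]
For pure states, $nV$ is the effective size of \cite{FD} with single spins as constituents. States with $V=O(1/n)$ are called normally fluctuating \cite{SM}.

Every state satisfies $1/n\le V\le1$. For the lower bound, take unit vectors $a_i\perp m_i$ and average over their signs. Product states have $V=1/n$, and the equal superposition of ``all up'' and ``all down'' has $V=1$.

The quantity $V_z\le V$ is defined in the same way, with all $a_i$ along the $z$ axis. If the spins represent occupied and empty cells, $V_z$ measures the indefiniteness of the distribution of matter.

\subsection{Complete}

A satisfactory model should be accurate and should give definite states for all inputs. The \emph{residual incompleteness} is therefore defined as
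\[
v^*(n,\gamma)=\inf\ \sup_\psi\ \E\,V(\psi_y),
\]
where the infimum runs over the ordinary laws with deviation at most $\gamma$. Replacing $\Phi_y(\rho)$ by $\Phi_y(U^\dagger\rho U)$ shows that $v^*$ does not depend on $U$. The proofs accordingly take $U=1$.

\section{How complete can QT be made?}

The following statements hold with absolute constants $\varepsilon_0>0$ and $n_0$.

\begin{theorem}\label{main}
For all $n\ge1$ and $0\le\gamma<2/3$,
\[
\frac{\varepsilon_0^2\,(2/3-\gamma)^{11}}{\sqrt{1+\gamma n}}\ \le\ v^*(n,\gamma)\ \le\ \frac{3}{\sqrt{1+\gamma n}} .
\]
For $\gamma\ge2/3$, $v^*(n,\gamma)=1/n$.
\end{theorem}

The lower bound follows from a stronger statement, which shows that it is not caused by rare outcomes.

\begin{theorem}\label{lower}
Let an ordinary law have deviation at most $\gamma<2/3$. Put $\Delta=2/3-\gamma$ and $\kappa=\min(\gamma n,B)$. Then some unit vector $\psi$ satisfies
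\[
\Pr\Bigl[V(\psi_y)\ge\frac{\varepsilon_0\Delta^7}{\sqrt{1+\kappa}}\Bigr]\ge\varepsilon_0\Delta^4 .
\]
\end{theorem}

For small deviations, the indefinite observable can be taken in a prescribed basis.

\begin{theorem}\label{zonly}
If in addition $\gamma\le1/50$ and $n\ge n_0$, then some unit vector $\psi$ satisfies $\Pr[V_z(\psi_y)\ge\varepsilon_0/\sqrt{1+\kappa}\,]\ge\varepsilon_0$.
\end{theorem}

\subsection{A law that attains the upper bound}

For $0\le k\le n$, consider the following law.
\begin{verbatim}
IF (TRUE) THEN {
  psi = U psi;
  r = RANDOM({0,...,k}, FLAT);
  REPEAT r TIMES {
    i = RANDOM(spins not yet chosen in this step, FLAT);
    a = RANDOM({x,y,z}, FLAT);
    e = RANDOM({+1,-1}, Born weights of sigma(i,a) in psi);
    psi = normalize((1 + e*sigma(i,a)) psi);
  }
}
\end{verbatim}
Each spin is chosen with probability $k/(2n)$, and its mean Bloch vector is then multiplied by $1/3$. The deviation is thus $k/(3n)$.

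Let $\psi_r$ be the state after $r$ projections, for $0\le r\le n$, and put $Q_r=\E\sum_i|m_i(\psi_r)|^2\in[0,n]$. Let $\Gamma_r$ be the matrix of covariances of Pauli operators on different spins in $\psi_r$, with zero diagonal blocks.

Projecting $\sigma_{i\alpha}$ makes $|m_i|=1$. For a Pauli operator $\sigma_\mu$ on another spin, it raises the mean square of the expectation by
\[
\operatorname{Cov}(\sigma_{i\alpha},\sigma_\mu)^2/\Var(\sigma_{i\alpha})\ \ge\ \operatorname{Cov}(\sigma_{i\alpha},\sigma_\mu)^2 ,
\]
where $0/0=0$. Spins already projected are uncorrelated with the rest. Hence $Q_{r+1}-Q_r\ge\E\|\Gamma_r\|_F^2/(3n)$ in the Frobenius norm, and $\Gamma_n=0$. Summation gives $\sum_r\E\|\Gamma_r\|_F^2\le3n^2$. Since $\Var(A_a)\le n(1+\|\Gamma_r\|_F)$,
\begin{equation}\label{upper}
\E V\le\frac1n+\sqrt{\frac3{k+1}} .
\end{equation}

Take $k=\min(n,\lfloor3\gamma n\rfloor)$. Then $k+1\ge\frac34(1+\gamma n)$, which proves the upper bound for $n\ge2$. For $n=1$ it follows from $V=1$. Finally, projecting all $n$ spins on random axes has deviation $2/3$ and always gives a product state. This proves the last statement of Theorem \ref{main}.

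\subsection{The action of a law on a single spin}

From now on, fix a law with deviation at most $\gamma$ and a number $0<\Delta\le2/3-\gamma$. Put
\[
\delta=\frac\Delta{20},\qquad
L=\Bigl\lceil\frac{1000\sqrt{1+\kappa}}{\Delta^2}\Bigr\rceil,\qquad
\theta=\sqrt{\frac\Delta{2L}},\qquad b=\delta\sin\theta ,
\]
and $\gamma'=\gamma/(1-3\sqrt3\,\delta)$. Then $L\ge2250$, and
\begin{equation}\label{par}
\gamma'\le\min\Bigl(\gamma+\frac\Delta4,\frac{5\gamma}4\Bigr),\quad
\cos^{L-1}\theta\ge1-\frac\Delta4,\quad
\frac{\Delta^3}{3200L}\le b^2\le\frac{\Delta^3}{800L}.
\end{equation}
Values $y$ with $\Phi_y=0$ are discarded, so $p(y|\rho)>0$ for every $\rho$ of full rank.

Let $\omega$ be a product state with Bloch vectors $s_i$ of length at most $\sqrt3\,\delta$. Replace its $i$-th factor by $\sigma_\alpha/2$ to obtain $\tau_{i\alpha}$, and by half the identity to obtain $\tau_{i0}$. These operators have trace norm one. Define
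\[
e_{i\alpha}(y)=\tr\Phi_y(\tau_{i\alpha}),\qquad
e_{i0}(y)=\tr\Phi_y(\tau_{i0}),\qquad
\eta_\mu=\tr\bigl(\sigma_\mu\Phi(\tau_\mu)\bigr).
\]
By positivity, the vector $e_i=(e_{ix},e_{iy},e_{iz})$ has length at most $e_{i0}$. Also $\int e_{i0}\,d\nu=1$ and $|\eta_\mu|\le1$.

\begin{lemma}\label{spin}
(a) $\sum_\mu(1-\eta_\mu)\le3n\gamma'$.
\\
(b) $\int e_{i\alpha}^2/e_{i0}\,d\nu\le2(1-\eta_{i\beta})$ whenever $\beta\ne\alpha$.
\end{lemma}

\begin{proof}
(a) Draw independent unit vectors $r_i$ with densities $1+3s_i\cdot r_i$ relative to the uniform distribution. Let $P_r$ be the pure product state with these Bloch vectors. Then $\E P_r=\omega$ and $\tau_{i\alpha}=\E[3r_{i\alpha}P_r/(1+3s_i\cdot r_i)]$. Therefore
\[
\sum_\alpha(1-\eta_{i\alpha})
=\E\,\frac{3r_i\cdot(r_i-m_i(\Phi(P_r)))}{1+3s_i\cdot r_i}
\le\frac{3\,\E|r_i-m_i(\Phi(P_r))|}{1-3\sqrt3\,\delta}.
\]
Sum over $i$ and apply (\ref{dev}).

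(b) Let spin $i$ be maximally entangled with a reference spin, with the other spins as in $\omega$. Then $y$ has density $e_{i0}$. Given $y$, the observable $\sigma_\alpha^T\otimes1$ has expectation $e_{i\alpha}/e_{i0}$. Let $f(y)$ be the expectation of $\sigma_\beta^T\otimes\sigma_{i\beta}$, so that $\int e_{i0}f\,d\nu=\eta_{i\beta}$. The two observables anticommute and square to one. Hence $(e_{i\alpha}/e_{i0})^2\le1-f^2\le2(1-f)$. Integrate against $e_{i0}$. \qed
\end{proof}

Note: Part (b) is a form of Englert's relation between which-way information and interference \cite{Englert}. It expresses by an inequality the ``capability of determining'' to which Diel objects.

\subsection{Layered states}

Draw independent uniform \emph{patterns} $c^1,\dots,c^L\in\{\pm1\}^{3n}$, one for each of $L$ \emph{layers}. Let $\rho$ be the product state with Bloch components
\[
s_\mu=\delta\sin\Bigl(\theta\sum_{l=1}^Lc^l_\mu\Bigr),
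\]
and let $Y$ have density $p(\cdot|\rho)$.

Fix a layer $j$. Write $c=c^j$, and write $c^{-j}$ for the other patterns. The addition formula gives
\[
s_\mu=\bar s_\mu+b_\mu c_\mu,\qquad b_\mu=b\cos\Bigl(\theta\sum_{l\ne j}c_\mu^l\Bigr),
\]
where $\bar s_\mu$ depends only on $c^{-j}$ and $|\bar s_\mu|\le\delta$. Here $|b_\mu|\le b$ and $\E b_\mu=b\cos^{L-1}\theta$.

Let $W$ be any random variable that determines $c^{-j}$ and is, given $c^{-j}$, independent of $(c,Y)$. A random state that is a function of $(Y,W)$ is called a \emph{reconstruction}. The next lemma shows that the actual output retains more of the pattern $c$ than any reconstruction does. Its second part is a version of the classical bound on measuring and re-preparing a spin \cite{MP}. This is the origin of the threshold $2/3$.

\begin{lemma}\label{signal}
For every reconstruction $\zeta$:
\\
(a) $\E\tr(\Phi(\rho)A_c)\ge(1+\frac32\Delta)\,nb$;
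\\
(b) $\E\tr(\zeta A_c)\le nb$;
\\
(c) both $\E\tr(\Phi(\rho)A_c^2)$ and $\E\tr(\zeta A_c^2)$ are at most $3n+9n^2b^2$.
\end{lemma}

\begin{proof}
Condition on $W$, and use section 5.2 with $\omega=\E_c\,\rho$. Independence of the signs gives $\E_c[c_\mu\rho]=b_\mu\tau_\mu$.

(a) The conditional mean is $\sum_\mu b_\mu\eta_\mu\ge\sum_\mu b_\mu-b\sum_\mu(1-\eta_\mu)$. By Lemma \ref{spin}(a) and (\ref{par}), its average is at least $3nb(1-\Delta/4-\gamma')\ge3nb(1/3+\Delta/2)$.

(b) Spin $i$ contributes
\[
\int\sum_\alpha b_{i\alpha}\,e_{i\alpha}(y)\,m_{i\alpha}(\zeta(y))\,d\nu\le b\int e_{i0}\,d\nu=b .
\]

(c) The terms of $A_c^2$ that act on a single spin sum to $3n$. For $\mu,\mu'$ on different spins, $\E_c[c_\mu c_{\mu'}\rho]$ has trace norm $|b_\mu b_{\mu'}|\le b^2$. Thus $\E_c\tr(\Psi(\rho)A_c^2)\le3n+9n^2b^2$ for every channel $\Psi$. Apply this to $\Phi$ and to $\Psi(\rho)=\int p(y|\rho)\zeta(y)\,d\nu$. \qed
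\end{proof}

The value of RANDOM also carries little information about any one layer. Mutual information is measured with natural logarithms.

\begin{lemma}\label{info}
$I(c;Y\,|\,c^{-j})\le9b^2\kappa\le\kappa/L$.
\end{lemma}

\begin{proof}
Fix $c^{-j}$. Since the signs of $c$ are independent,
\[
I(c;Y)\le\sum_\mu I(c_\mu;Y\,|\,\text{the other signs}).
\]
Use section 5.2 with $\omega=\rho$. For $\mu=(i,\alpha)$, the functions $e_\mu$ and $e_{i0}$ do not depend on $c_\mu$. The two values of $c_\mu$ give densities $p_0\pm b_\mu e_\mu$, where $p_0\ge(1-\sqrt3\,\delta)e_{i0}\ge0.9\,e_{i0}$. Relative entropy is bounded by the $\chi^2$ divergence, so Lemma \ref{spin} gives
\[
I(c;Y)\le\frac{b^2}{0.9}\,\E\sum_{i,\alpha}\int\frac{e_{i\alpha}^2}{e_{i0}}\,d\nu
\le\frac{6n\gamma'b^2}{0.9}\le9b^2\gamma n .
\]
The second bound $I(c;Y)\le8b^2B$ is proved in appendix A. \qed
\end{proof}

\subsection{The input state}

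Each pattern is now hidden in a list of decoys whose weights range over many orders of magnitude. The aim is to show that, whatever the law does, there is a good chance that $Y$ leaves some layer only half decided.

Put $M=\lceil e^{2L/3}\rceil$. The following choices are made independently of the patterns and of $Y$. First draw $t$ uniformly from $[0,L/3]$. Then, independently for each layer $j$:
\begin{enumerate}
\item Form a list $(c^{j,u})_{u=0}^M$. Put $c^j$ at a uniform position $J_j$, and fill the other positions with independent uniform decoys.
\item Give each entry an independent \emph{mark} $h_{ju}\in[0,L]$. The mark $h_j$ of the true entry is uniform. A decoy mark has density $e^{-h}/(1-e^{-L})$.
\item Strike out each decoy independently with probability $1-e^{-t}$. Let $F_j$ be the set of surviving decoys.
\end{enumerate}
Let $Z$ consist of $t$, the lists, the marks and the positions struck out. It does not include the positions $J_j$. Let $Z_{-j}$ be the same data without layer $j$. The input state and its output are
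\[
\rho_Z=\E[\rho\,|\,Z],\qquad \chi=\Phi_Y(\rho_Z)/\tr\Phi_Y(\rho_Z).
\]
Given $Z$, the variable $Y$ has density $p(\cdot|\rho_Z)$. Thus $\chi$ is distributed as the state that the law produces from $\rho_Z$.

By Bayes' rule, the $J_j$ are independent given $Z$, and a surviving entry $u$ has probability proportional to $e^{h_{ju}}$. Define
\[
R_j(c)=\E[\rho\,|\,c^j=c,\,Z_{-j}],\qquad p_j(y|c)=\tr\Phi_y(R_j(c)).
\]
Given $(Z,J_j)$, the density of $Y$ is $p_j(\cdot|c^j)$. Let $\chi_j^1$ and $\chi_j^0$ be the normalizations of
\[
\Phi_Y(R_j(c^j))\qquad\text{and}\qquad\sum_{u\in F_j}e^{h_{ju}}\,\Phi_Y(R_j(c^{j,u})).
\]
If $F_j$ is empty, take $\chi_j^0$ maximally mixed. Then
\begin{equation}\label{split}
\chi=q_j\chi_j^1+(1-q_j)\chi_j^0,\qquad q_j=\frac1{1+e^{h_j^*-h_j}},
\end{equation}
where the \emph{critical mark} $h_j^*$ is given by
\[
e^{h_j^*}=\sum_{u\in F_j}e^{h_{ju}}\,\frac{p_j(Y|c^{j,u})}{p_j(Y|c^j)} .
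\]
The number $q_j$ is the posterior weight, given $(Z,Y)$, of the entry that is in fact true. Put $D_j=\tr\bigl((\chi_j^1-\chi_j^0)A_{c^j}\bigr)$. Equation (\ref{split}) implies
\begin{equation}\label{var}
3n^2V(\chi)\ge\Var_\chi(A_{c^j})\ge q_j(1-q_j)D_j^2 .
\end{equation}

The true mark $h_j$ is independent of all the other variables drawn, including $Y$. It enters neither $h_j^*$ nor $D_j$. Consequently, \emph{$h_j$ is uniform on $[0,L]$ and independent of $(h_j^*,D_j)$.}

\subsection{The existence of a half-decided layer}

\begin{lemma}\label{first}
If $nb^2\ge1$, then
\[
\Pr[\,D_j\ge\Delta nb/2\ \text{ and }\ 1\le h_j^*\le L-1\,]\ge\Delta^2/100 .
\]
\end{lemma}

\begin{proof}
Given $(Z,J_j)$, the states $\chi_j^1$ and $\Phi(\rho)$ have the same mean, namely $\Phi(R_j(c^j))$. The state $\chi_j^0$ is a reconstruction, with $W$ consisting of all variables drawn other than $c^j$ and $Y$. Lemma \ref{signal} therefore gives
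\[
\E D_j\ge\tfrac32\Delta nb,\qquad(\E D_j^2)^{1/2}\le2\sqrt{3n+9n^2b^2}\le7nb .
\]
By the Cauchy--Schwarz inequality, $\Pr[D_j\ge\Delta nb/2]\ge\Delta^2/49$.

Each ratio $p_j(Y|c^{j,u})/p_j(Y|c^j)$ has mean one given $(Z,J_j)$. Hence $\E e^{h_j^*}\le ML/(1-e^{-L})\le4Le^{2L/3}$. Markov's inequality gives
\[
\Pr[h_j^*>L-1]\le11Le^{-L/3}.
\]

For the other tail, let $g$ be the unweighted mean of $p_j(\cdot|c^{j,u})$ over the $|F_j|+1$ surviving entries. This is the density of $Y$ given $Z$ with the marks of layer $j$ withheld. Let $\bar p$ be the density of $Y$ given $Z_{-j}$, and put $X=\ln(p_j(Y|c^j)/g(Y))$. Since $\E\ln(g(Y)/\bar p(Y))\ge0$,
\[
\E X\le I(c^j;Y\,|\,Z_{-j})\le I(c^j;Y\,|\,c^{-j})\le\kappa/L .
\]
The middle inequality holds because $c^j$ is independent of $(c^{-j},Z_{-j})$ and $Y$ depends only on the patterns. Moreover $\E e^{-X}=1$, so the positive part of $X$ has mean at most $1+\kappa/L$.

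Given $t$, the number $|F_j|$ is binomial with mean at least $e^{L/3}$. By Chebyshev's inequality, it is at least $e^{L/3}/2$ except with probability $4e^{-L/3}$. Marks are nonnegative, so in that case $h_j^*<1$ implies
\[
X\ge\ln\frac{|F_j|+1}{1+e}\ge\frac L4 .
\]
Altogether,
\[
\Pr\bigl[h_j^*\notin[1,L-1]\bigr]\le(11L+4)e^{-L/3}+\frac4L+\frac{4\kappa}{L^2}
\le\frac5L+\frac{4\kappa}{L^2}\le\frac{\Delta^2}{100}.
\]
The claim follows from $1/49-1/100>1/100$. \qed
\end{proof}

It remains to exclude that half-decided layers occur only rarely and in large groups.

\begin{lemma}\label{second}
With $w_j=q_j(1-q_j)$, one has $\E\bigl(\sum_jw_j\bigr)^2\le4$.
\end{lemma}

\begin{proof}
Let $\xi$ be the vector of indicators $\xi_{ju}=1[J_j=u]$, and let $C$ be its covariance matrix given $(Z,Y)$. Let $G_{jl}$ be the entry of $C$ at the true positions of layers $j$ and $l$. Then $G_{jj}=w_j$, and
\begin{equation}\label{two}
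\Bigl(\sum_jw_j\Bigr)^2\le\sum_{j\ne l}(w_jw_l-G_{jl}^2)+\|C\|_F^2 .
\end{equation}

For the first sum, fix all variables drawn except $h_j$ and $h_l$. The normalizing sum of the posterior has the form
\[
S=a_{00}+a_{10}e^{h_j}+a_{01}e^{h_l}+a_{11}e^{h_j+h_l}.
\]
The gradient of $\ln S$ is $(q_j,q_l)$, and its Hessian has determinant $w_jw_l-G_{jl}^2$. If $F_j$ or $F_l$ is empty, this determinant vanishes. Otherwise all four coefficients are positive, so the Hessian is positive definite and the gradient maps the plane injectively into $[0,1]^2$. By a change of variables, the determinant has integral at most one. Its mean over $(h_j,h_l)$ is thus at most $L^{-2}$, and the first sum in (\ref{two}) has mean at most one.

For the last term, condition on the lists, the marks and $Y$. Regard $t$ as a time, and strike out each decoy at an independent exponential time of rate one. The number of decoys is fixed. The posterior of $\xi$ at time $t$ is therefore its initial law, conditioned on $\xi$ vanishing at the entries struck out.

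Let $\pi$ be the posterior mean of $\xi$, and let $u,v$ now range over the entries of all lists. A surviving entry $u$ is struck out at rate $1-\pi_u$. This changes $\pi_v$ by $-C_{uv}/(1-\pi_u)$. Since $\sum_u\xi_u=L$ is constant, $\sum_uC_{uv}=0$, and the terms linear in $C$ cancel:
\[
\frac d{dt}\,\E\sum_v\pi_v^2=\E\sum_{u:\,0<\pi_u<1}\ \sum_v\frac{C_{uv}^2}{1-\pi_u}\ \ge\ \E\|C\|_F^2 .
\]
Since $0\le\sum_v\pi_v^2\le L$, the time integral of $\E\|C\|_F^2$ is at most $L$. Its average over $t\in[0,L/3]$ is at most three. \qed
\end{proof}

\begin{proof}[of Theorem \ref{lower}]
Take $\Delta=2/3-\gamma$. By (\ref{par}), $b^2\ge10^{-7}\Delta^5/\sqrt{1+\kappa}$. If $nb^2<1$, every state has $V\ge1/n>b^2$, and there is nothing to prove. Assume $nb^2\ge1$.

Call layer $j$ \emph{half decided} if $|h_j-h_j^*|\le1$ and $D_j\ge\Delta nb/2$. Let $N$ be the number of such layers. Lemma \ref{first} and the independence of $h_j$ give
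\[
\E N\ge L\cdot\frac2L\cdot\frac{\Delta^2}{100}=\frac{\Delta^2}{50}.
\]
A half-decided layer has $w_j\ge e/(1+e)^2>1/6$. By Lemma \ref{second}, $\E N^2\le144$. Hence
\[
\Pr[N\ge1]\ge\frac{(\E N)^2}{\E N^2}\ge\frac{\Delta^4}{360000}.
\]
On this event, (\ref{var}) gives $V(\chi)\ge\Delta^2b^2/72$. Fix a value of $Z$ for which the conditional probability of the event is at least as large. Lemma \ref{pure} in appendix B replaces $\rho_Z$ by a unit vector, at the cost of absolute factors in the variance and the probability. This proves Theorem \ref{lower}, and taking the mean completes the proof of Theorem \ref{main}. \qed
\end{proof}

\begin{proof}[of Theorem \ref{zonly}]
Take $\Delta=1/4$, and set the $x$ and $y$ components of all patterns and decoys to zero, with $b_{ix}=b_{iy}=0$. Lemmas \ref{signal}(c), \ref{info} and \ref{second} are unaffected. The proof of Lemma \ref{signal}(a) now gives the lower bound $nb(1-\Delta/4-3\gamma')$. In Lemma \ref{signal}(b), spin $i$ contributes at most
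\[
b\int|e_{iz}|\,d\nu\le b\sqrt{2(1-\eta_{ix})},
\]
by Lemma \ref{spin}(b). The total is at most $nb\sqrt{6\gamma'}$, by Lemma \ref{spin}(a). Since $\gamma'\le1/40$, the difference of the two bounds exceeds $0.47\,nb>\frac32\Delta nb$. This is all that Lemma \ref{first} uses. Finally, $L=O(\sqrt n)$, so $nb^2\ge1$ for $n\ge n_0$. The preceding proof now applies, and all its observables lie along the $z$ axis. \qed
\end{proof}

\section{Properties of QT}

\subsection{Can QT be completed?}

The answer depends on the definiteness required, and Theorem \ref{main} decides both natural cases. Deviation and mean indefiniteness can tend to zero together exactly when $\gamma\to0$ and $\gamma n\to\infty$. Normal fluctuations for all inputs are attainable at a fixed deviation exactly when $\gamma\ge2/3$. A law that guarantees them must therefore disturb the individual particles as much as a measurement of every particle does.

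\subsection{Is the optimal model computable?}

The law of section 5.1 is computable. If $U$ and the initial vector have rational real and imaginary parts, the vector can be stored without normalization. All updates and probabilities are then given by rational arithmetic. The lower bound does not assume computability, so non-computable laws cannot improve the order.

\subsection{Can RANDOM be avoided?}

It cannot be avoided by an ordinary law. Suppose that the deviation is at most $1/2$ and that $\E V\le v$ for all inputs. Theorem \ref{lower} gives $1+B=\Omega(v^{-2})$. Conversely, for $3/\sqrt n\le v\le1$, the choice $k=\lfloor9/v^2\rfloor$ in (\ref{upper}) achieves $\E V\le v$ with $B\le(k+1)\ln(6n)$. The number of bits needed to record the values of RANDOM is thus of order $v^{-2}$, up to a factor $\log n$.

\subsection{Does an extension of the system state help?}

Additional classical or quantum variables do not help if they are prepared independently of $\psi$ and processed by ordinary operations. The total effect on the spins is again an ordinary law, whatever the size of the extension.

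\section{Three kinds of proposed completions}

\subsection{Branching into many worlds}

Suppose that the branches are the relative states with respect to a fixed basis $|y\rangle$ of an environment. If the environment starts in $\phi$ and the joint evolution is $T$, the branches are generated by $K_y=\langle y|T|\phi\rangle$. Theorem \ref{lower} then holds with Born weights as probabilities. At a fixed deviation below $2/3$, no choice of basis gives normally fluctuating branches for all inputs.

\subsection{Spontaneous collapse}

Consider any lattice model of GRW or CSL type, with any Hamiltonian. Suppose that its deviation at time $t$ is at most $\lambda t\le1/50$, and that $n\ge n_0$. By Theorem \ref{zonly}, some initial state has $V_z\ge\varepsilon_0(1+\lambda nt)^{-1/2}$ at that time, with probability at least $\varepsilon_0$. No choice of collapse operators or noise correlations yields a faster uniform decay in this range.

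\subsection{Collapse at individual interactions}

Diel favors reductions that occur in individual interactions. Consider an ordinary law of this kind with $U=1$, which selects spins adaptively and acts on at most $k$ of them on average. Operations on other spins do not change the mean state of a given spin. Its Bloch vector therefore moves by at most twice the probability that it is selected, and $\gamma\le2k/n$. For $k\le n/4$, some input retains mean indefiniteness $\Omega((1+k)^{-1/2})$.

Shimizu and Miyadera \cite{SM} conjectured that far fewer than $n$ local measurements suffice to make an anomalously fluctuating state normal. The bound shows that no single such procedure makes all states normal. It does not decide their conjecture for measurements tailored to a known homogeneous state.

\section{Discussions}

\subsection{Why does the usual cat state not reveal the bound?}

The law of section 5.1 turns the superposition of ``all up'' and ``all down'' into a product state as soon as it draws the $z$ axis. For $U=1$ this gives $\E V\le1/n+3/(k+1)$, far below the worst case. In the layered state, the information that settles some alternatives brings other alternatives into balance. The indefinite observable then depends on the outcome of the collapse.

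\subsection{What lies outside the theorems?}

The restriction to ordinary laws cannot simply be omitted. A nonlinear law could read the Bloch vectors of $U\psi$ and prepare a random pure product state with the same means. It would have $\gamma=0$ and $V=1/n$. Nonlinear mean evolutions of this kind permit superluminal signals (see \cite{Gisin}). The optimum is not determined here for the intermediate class whose mean evolution is linear but whose decomposition into outcomes depends nonlinearly on $\psi$.

The theorems concern the definiteness of the quantum state. They do not exclude theories, such as Bohmian mechanics, that locate the facts in other variables. They are also worst-case statements with unoptimized constants. It is not claimed that the states of section 5.4 occur in a typical laboratory.

\section{Conclusions}

For causal models built from ordinary quantum operations, the incompleteness described by Diel has an exact order. At deviation $\gamma\le\gamma_0<2/3$, the least indefiniteness that can be guaranteed is $\Theta((1+\gamma n)^{-1/2})$. A short computable law attains it. Nonlocal operations, adaptive choices and auxiliary variables improve on that law by at most a constant factor. Normal fluctuations become attainable only at $\gamma=2/3$.

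\appendix

\section{The range of the RANDOM function}

This appendix proves $I(c;Y)\le8b^2B$ for fixed $c^{-j}$. The argument is the standard tensorization of a strong data processing inequality (see \cite{AG}).

Given $c$, draw independent signs $x_\mu$ with means $\sqrt3\,s_\mu$, and prepare spin $i$ with Bloch vector $x_i/\sqrt3$. The average state is $\rho$, so $c\to x\to Y$ is a Markov chain. Bayes' rule gives
\[
\E[c_\mu|x_\mu]=\lambda_\mu(x_\mu-\E x_\mu),\qquad
|\lambda_\mu|=\frac{\sqrt3\,|b_\mu|}{1-3\bar s_\mu^2}\le2b .
\]
Order the indices and put $T=(Y,c_{<\mu})$. Then $c_\mu\to x_\mu\to T$ is a Markov chain. The $\chi^2$ bound and Pinsker's inequality yield
\[
I(c_\mu;T)\le\E\bigl(\E[c_\mu|T]^2\bigr)=\lambda_\mu^2\Var(\E[x_\mu|T])\le8b^2I(x_\mu;T).
\]
By data processing, $I(x_\mu;T)\le I(x_\mu;Y,x_{<\mu})$. The pairs $(c_\mu,x_\mu)$ are independent, so summation and the chain rule give $I(c;Y)\le8b^2I(x;Y)\le8b^2B$.

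\section{From mixed states to wave functions}

The following lemma uses the Gaussian ensemble of Jozsa, Robb and Wootters \cite{JRW}.

\begin{lemma}\label{pure}
Let $v>0$, and suppose that a density matrix $\rho$ gives $V(\rho_y)\ge v$ with probability $P$. Then some unit vector $\psi$ gives $V(\psi_y)\ge e^{-16}v$ with probability at least $P/2$. The same holds for $V_z$.
\end{lemma}

\begin{proof}
Let $g$ be a circular complex Gaussian vector with covariance $\rho$. Give $(g,y)$ the density $\tr\Phi_y(gg^\dagger)$ relative to the product of the Gaussian measure and $\nu$. The marginal density of $y$ is $p(y|\rho)$. Given $g$, the value $y$ is distributed as for the input $\psi=g/\|g\|$.

Fix $y$ with $V(\rho_y)\ge v$, and let $A$ attain the maximum in $V(\rho_y)$. Take an eigenbasis $|k\rangle$ of $A$ with eigenvalues $\lambda_k$, and put $r_k=\langle k|\rho_y|k\rangle$. Indices with $r_k=0$ can be omitted. Define
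\[
E_k=\frac{\langle k|\Phi_y(gg^\dagger)|k\rangle}{r_k\,p(y|\rho)},\qquad S=\sum_kr_kE_k .
\]
Each $E_k$ is a nonnegative Hermitian form in $g$ with Gaussian mean one. It is thus a convex combination of standard exponential variables. With $\ln^-x=\max(0,-\ln x)$, convexity shows that $E_k$, $S$ and $\ln^-E_k$ all have Gaussian $L^2$ norm at most $\sqrt2$.

Let $w_{kl}$, for $k<l$, be the probability weights proportional to $(\lambda_k-\lambda_l)^2r_kr_l$. Then
\[
\frac{\Var_{\psi_y}(A)}{\Var_{\rho_y}(A)}=\frac1{S^2}\sum_{k<l}w_{kl}E_kE_l\ \ge\ e^{-H},
\]
by concavity of the logarithm, where
\[
H=2S+\sum_{k<l}w_{kl}(\ln^-E_k+\ln^-E_l)\ge0 .
\]
Given $y$, the density of $g$ relative to the Gaussian measure is $S$. Hence $\E[H|y]\le\|S\|_2\|H\|_2\le8$, and $H\le16$ with conditional probability at least $1/2$. Averaging over $y$, and then choosing $g$, proves the claim. \qed
\end{proof}

\end{document}
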